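# A short proof of the uniform Bahadur representation for nonparametric L-1 regression with dependent data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhao, Wei and Lin (2014) obtained a uniform Bahadur representation for the kernel median estimate of the location function in a nonparametric model with dependent data from multiple subjects. We give a short proof of their theorem under the same assumptions. The only probabilistic step is a bound on the number of observations in a rectangle. This bound involves neither the kernel nor the bandwidth, and the rest of the argument is deterministic. The proof also lowers the logarithmic factors in the remainder. For the scale estimate, it gives the published representation when the two bandwidths are comparable. For unrestricted bandwidths, an example shows that the published remainder is too small, and we prove a corrected one.

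## 1. Introduction

The location-scale model is a standard setting for robust nonparametric regression. With repeated measurements on $n$ independent subjects, it reads

$$
Y_{i,j}=\mu(x_{i,j})+s(x_{i,j})e_{i,j},\qquad 1\le j\le m_i,\quad 1\le i\le n, \tag{1.1}
$$

where the design points $x_{i,j}$ are nonrandom and the errors of one subject may be dependent. A local median estimates $\mu$, and a local median of absolute residuals estimates $s$. Their large-sample theory rests on representations of the type introduced by Bahadur [2], which replace a quantile by a sum of indicators and a small remainder.

For independent data, such representations of conditional quantiles go back to Bhattacharya and Gangopadhyay [4] and Chaudhuri [5]. Guerre and Sabbah [7] made them uniform in the bandwidth. Mixing data were treated by Honda [10], Polonik and Yao [15] and Kong, Linton and Xia [12], and nonstationary time series by Zhou and Wu [19]. Matsuoka and Torrent [13] recently studied fixed-design kernel averages under mixing. For model (1.1) with two-sided, possibly nonmixing errors, the uniform representation is Theorem 4.1 of Zhao, Wei and Lin [18]. We know of no other proof of that theorem.

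The proof in [18] develops three theorems on weighted empirical processes: a maximal inequality, a uniform approximation by a coupled process, and a modulus of continuity. The last two each need a tail truncation and a chaining argument, one of them over a three-dimensional grid. Consistency is proved next. The representation is then extracted from an estimating equation, using a bound on the observations tied with the estimate.

Our contribution is a shorter route, based on three observations.

1. The kernel can be left out of the probabilistic argument. A kernel sum is an integral of unweighted counts over intervals of design points, and only finitely many such sets of points exist. No grid in $x$ is needed.
2. Coupling and discretization both move a response by about the reciprocal of the sample size. One pair of inclusions absorbs both errors, so the empirical process need not be approximated by its coupled version.
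3. A weighted median is located by the sign of a monotone function at two points. Placing these points on either side of the claimed expansion proves consistency and the representation together, and ties play no role.

The individual devices are classical. The closest earlier argument, apart from [18], is that of Wu [17, Theorem 4 and Lemma 1] for sample quantiles of a stationary causal sequence. From it and from [18] we take the coupling and the division into independent residue classes. The latter is due to Hoeffding [9]; see also Janson [11]. Discretization by monotonicity is from Bahadur [2], and the sign test is in the spirit of Ghosh [6]. Passing from counts to kernel sums by integration by parts follows Nadaraya [14] and Stute [16]. Our counting bound has the form of the Vapnik–Chervonenkis relative deviation inequality for independent data [1]. What is new is the way these devices are combined for (1.1). The proof of the representations quotes only Bernstein's inequality and uses no result of [18].

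Section 2 states the dependence assumption and Section 3 the counting bound. Section 4 gives the representations, and Section 5 the example concerning the scale estimate. Section 6 comments on spatial data. All proofs are in Section 7.

## 2. Error dependence structure

We write $t=(i,j)$ for the index of an observation, $N=m_1+\cdots+m_n$ and $L=\log N$. Limits are taken as $N\to\infty$. Let $\|Z\|_q=(\mathbb E|Z|^q)^{1/q}$, and let $|J|$ be the length of an interval $J$. The class $\mathcal C^r(\mathcal S)$ consists of the functions whose derivatives of orders $0,\dots,r$ are bounded on $\mathcal S$.

As in [18], the errors are

$$
e_{i,j}=G(\varepsilon_{i,j},\varepsilon_{i,j\pm1},\varepsilon_{i,j\pm2},\ldots),
$$

where $G$ is measurable and the innovations $\varepsilon_{i,j}$ are i.i.d. Let $e_0=G(\varepsilon_0,\varepsilon_{\pm1},\ldots)$ be a generic error, with distribution function $F_e$ and density $f_e$.

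**Condition 2.1.** Let $e_0(k)$ be obtained from $e_0$ by replacing every $\varepsilon_l$ with $|l|>k$ by an independent copy. For some $q>0$ and $\rho\in(0,1)$, we have $\|e_0-e_0(k)\|_q=O(\rho^k)$.

Independent errors satisfy this condition. So do two-sided linear processes with geometrically decaying coefficients and $\|\varepsilon_0\|_q<\infty$.

## 3. Empirical counts in rectangles

For intervals $I$ and $J$, define

$$
Z(I,J)=\#\{t: x_t\in I,\ Y_t\in J\},\qquad \lambda(I,J)=\mathbb E Z(I,J).
$$

For $M>0$, let $\mathcal J_M$ be the family of intervals whose finite endpoints lie in $[-M,M]$. They may be open, closed, half-open or unbounded.

**Theorem 3.1.** *Assume Condition 2.1. Suppose that $f_e$ is bounded and that $s$ is bounded away from zero and infinity. For each $M$, there are a constant $C$ and events $\Omega_n$ with $\mathbb P(\Omega_n)\ge1-C/N$ on which*

$$
|Z(I,J)-\lambda(I,J)|\le C\big\{L\sqrt{\lambda(I,J)}+L^2\big\} \tag{3.1}
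$$

*for all intervals $I$ and all $J\in\mathcal J_M$.*

With $J$ a half-line, (3.1) controls the size of the local empirical process. With $J$ short, it controls the oscillation.

## 4. Quantile regression and Bahadur representations

The functions $\mu$ and $s$ are identified by the normalization $F_e(0)=1/2$ and $F_e(1)-F_e(-1)=1/2$. Put $K_h(v)=K(v/h)$. The location estimate and its jackknife version are

$$
\hat\mu(x\mid h)\in\operatorname*{argmin}_\theta\sum_t|Y_t-\theta|K_h(x_t-x),
\qquad
\tilde\mu(x)=2\hat\mu(x\mid b_n)-\hat\mu(x\mid\sqrt2\,b_n).
$$

We abbreviate $\hat\mu(x)=\hat\mu(x\mid b_n)$. The scale estimate is

$$
\hat s(x)\in\operatorname*{argmin}_\theta\sum_t\big||Y_t-\tilde\mu(x)|-\theta\big|K_{h_n}(x_t-x).
$$

The results hold for every choice of minimizers. The following conditions are those of [18].

**Condition 4.1.** The ordered design points satisfy $a=x_{(0)}<x_{(1)}<\cdots<x_{(N)}<x_{(N+1)}=b$ and

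$$
\max_{0\le k\le N}\big|x_{(k+1)}-x_{(k)}-(b-a)/N\big|=O(N^{-2}).
$$

**Condition 4.2.** The kernel $K$ is a symmetric probability density with a bounded derivative, and it vanishes outside some interval $[-A,A]$.

**Condition 4.3.** We have $\mu,s\in\mathcal C^4([a,b])$, $\inf s>0$ and $f_e\in\mathcal C^4(\mathbb R)$. Moreover $f_e(0)>0$ and $\kappa_+:=f_e(1)+f_e(-1)>0$.

Fix $\epsilon>0$ and let $\mathcal S_\epsilon=[a+\epsilon,b-\epsilon]$. Write $\psi_K=\frac12\int w^2K(w)\,dw$. All rates are expressed through

$$
\eta(h)=\frac{\log N}{(Nh)^{1/2}},
\qquad
r(h)=h^4+h\,\eta(h)+\eta(h)^{3/2}.
$$

### 4.1. Uniform Bahadur representation for $\hat\mu(x)$

Define

$$
\begin{aligned}
\rho_\mu(x)&=\mu''(x)-\Big[\frac{\mu'(x)f_e'(0)}{f_e(0)}+2s'(x)\Big]\frac{\mu'(x)}{s(x)},\\
Q_h(x)&=-\sum_t\big\{\mathbf 1_{Y_t\le\mu(x)}-\mathbb P(Y_t\le\mu(x))\big\}K_h(x_t-x).
\end{aligned}
$$

**Theorem 4.1.** *Assume Conditions 2.1 and 4.1–4.3. Let $b_n\to0$ and $(\log N)^2/(Nb_n)\to0$. Then, uniformly over $x\in\mathcal S_\epsilon$:*

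*(i) $\hat\mu(x)-\mu(x)=O_p\{b_n^2+\eta(b_n)\}$;*

*(ii) we have*

$$
\hat\mu(x)-\mu(x)=\psi_K\rho_\mu(x)b_n^2+\frac{(b-a)s(x)}{f_e(0)}\,\frac{Q_{b_n}(x)}{Nb_n}+O_p\{r(b_n)\}. \tag{4.1}
$$

This contains Theorem 4.1 of [18]. That theorem assumes $(\log N)^3/(Nb_n)\to0$ and has $(\log N)^{3/2}$ in place of $\log N$ in (i). Its remainder is

$$
b_n^4+\frac{b_n^{1/2}(\log N)^{3/2}}{N^{1/2}}+\frac{(\log N)^{9/4}}{(Nb_n)^{3/4}},
\qquad\text{whereas}\qquad
r(b_n)=b_n^4+\frac{b_n^{1/2}\log N}{N^{1/2}}+\frac{(\log N)^{3/2}}{(Nb_n)^{3/4}}.
$$

### 4.2. Uniform Bahadur representation for $\hat s(x)$

Let $\kappa=\{f_e(1)-f_e(-1)\}/\kappa_+$ and $T_h=2Q_h-2^{-1/2}Q_{\sqrt2h}$. Suppressing the argument $x$ in $\rho_s$, define

$$
\begin{aligned}
\rho_s&=s''-\frac{2s'^2}{s}+\kappa\Big[\mu''-\frac{2\mu's'}{s}\Big]
-\frac{f_e'(1)(s'+\mu')^2-f_e'(-1)(s'-\mu')^2}{\kappa_+s},\\
W_h(x)&=-\sum_t\big\{\mathbf 1_{|Y_t-\mu(x)|\le s(x)}-\mathbb P(|Y_t-\mu(x)|\le s(x))\big\}K_h(x_t-x).
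\end{aligned}
$$

For the median deviation of an i.i.d. sample, compare Hall and Welsh [8].

**Theorem 4.2.** *Assume the conditions of Theorem 4.1. Let $h_n\to0$ and $(\log N)^2/(Nh_n)\to0$. Then, uniformly over $x\in\mathcal S_\epsilon$:*

*(i) $\hat s(x)-s(x)=O_p\{b_n^4+h_n^2+\eta(b_n)+\eta(h_n)\}$;*

*(ii) we have*

$$
\hat s(x)-s(x)=\psi_K\rho_s(x)h_n^2+(b-a)s(x)\Big[\frac{W_{h_n}(x)}{Nh_n\kappa_+}-\frac{\kappa T_{b_n}(x)}{Nb_nf_e(0)}\Big]+O_p\{r(b_n)+r(h_n)\}. \tag{4.2}
$$

Part (i) contains Theorem 4.2(i) of [18]. Theorem 4.2(ii) of [18] states (4.2) with the remainder

$$
\tilde r_n=b_n^4+h_n^4+\frac{h_n^{1/2}L^{3/2}}{N^{1/2}}+\frac{L^{9/4}}{(Nh_n)^{3/4}}+\frac{L^{9/4}}{N^{3/4}b_n^{1/4}h_n^{1/2}}+\frac{b_nL^{3/2}}{(Nh_n)^{1/2}}.
$$

Always $r(h_n)=O(\tilde r_n)$. If $h_n=O(b_n\log N)$, then $b_n\eta(b_n)$ is bounded by a multiple of the sixth term, and $\eta(b_n)^{3/2}$ by a multiple of the fourth. In this range, therefore, (4.2) implies the published statement. Section 5 shows that some restriction on the bandwidths is necessary for that statement.

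**Remark 4.1.** The proofs give both theorems with nonrandom constants on the event $\Omega_n$, which does not depend on the bandwidths. The bounds hold simultaneously for all bandwidths with $b_n+\eta(b_n)$ and $h_n+\eta(h_n)$ below a fixed small constant. They consequently apply to data-driven bandwidths in that range.

## 5. An illustration with unequal bandwidths

The error of $\tilde\mu$ enters $\hat s$ quadratically even when its linear coefficient $\kappa$ vanishes. If $b_n$ is much smaller than $h_n$, this contribution can exceed $\tilde r_n$.

**Proposition 5.1.** *Let $[a,b]=[0,1]$, $x_{(k)}=k/(N+1)$, $\mu\equiv0$ and $s\equiv1$. Let the errors be i.i.d. centered normal with $\mathbb P(|e_0|\le1)=1/2$. Take $b_n=N^{-3/4}$ and $h_n=N^{-1/5}$. Then the hypotheses of Theorem 4.2 of [18] hold, but (4.2) with remainder $O_p(\tilde r_n)$ fails at $x=1/2$.*

The example does not affect the theorem of [18] on $\hat\mu$.

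## 6. Conclusion and extension to spatial setting

Dependence enters our proofs only through Theorem 3.1. Any error process satisfying (3.1) therefore yields the same representations.

For instance, let $j$ and the innovations be indexed by $\mathbb Z^p$, with the covariate still scalar. Assume Condition 2.1 with $|l|$ read as the maximum norm. The proof in Section 7.1 then uses $(2k_n+1)^p$ residue classes and gives (3.1) with $L$ replaced by $L^{(p+1)/2}$. Theorems 4.1 and 4.2 follow with the same replacement in $\eta$ and in the bandwidth conditions.

## 7. Technical proofs

The constants $C$, and those implied by $O(\cdot)$, are nonrandom. They do not depend on $n$, on the bandwidths, or on the points and intervals under consideration. We take $N\ge3$.

We use Bernstein's inequality (Bennett [3]). If $S$ is a sum of independent indicators with $\mathbb ES=\lambda$, then $\mathbb P(|S-\lambda|\ge z)\le2\exp\{-z^2/(2\lambda+2z/3)\}$ for $z>0$. In particular,

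$$
\mathbb P\big(|S-\lambda|\ge\sqrt{2\lambda\tau}+\tau\big)\le2e^{-\tau},\qquad\tau>0. \tag{7.1}
$$

### 7.1. Proof of Theorem 3.1

*Coupling.* Let $k_n=\lceil(q+2)L/\{q\log(1/\rho)\}\rceil$ and $d=2k_n+1=O(L)$. On an enlarged probability space, form $\tilde e_{i,j}$ from $e_{i,j}$ by replacing each $\varepsilon_{i,l}$ with $|l-j|>k_n$ by an independent copy. Use fresh copies for every pair $(i,j)$. Put $\tilde Y_t=\mu(x_t)+s(x_t)\tilde e_t$, which has the same law as $Y_t$. By Markov's inequality and Condition 2.1,

$$
\mathbb P\Big(\max_t|Y_t-\tilde Y_t|>1/N\Big)\le CN^{1+q}\rho^{qk_n}\le C/N. \tag{7.2}
$$

Divide the indices $(i,j)$ into $d$ classes according to $j$ modulo $d$. Within a class, the $\tilde Y_t$ are functions of disjoint sets of innovations, so they are independent.

*Union bound.* Let $\tilde Z(I,J)$ be the count formed from the $\tilde Y_t$. Let $\lambda_\nu(I,J)$ be the mean of the part contributed by class $\nu$, so that $\sum_\nu\lambda_\nu=\lambda$. Call $J$ a *grid interval* if it is closed and its finite endpoints lie in $N^{-1}\mathbb Z\cap[-M-2,M+2]$.

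There are $O(N^2)$ grid intervals and at most $N^2$ nonempty sets $\{t:x_t\in I\}$. Apply (7.1) with $\tau=6L$ to every such pair and every class. Outside an event of probability $O(dN^4N^{-6})=O(1/N)$, the Cauchy–Schwarz inequality gives

$$
|\tilde Z(I,J)-\lambda(I,J)|\le\sum_{\nu=1}^d\big\{\sqrt{12L\lambda_\nu(I,J)}+6L\big\}\le\sqrt{12dL\,\lambda(I,J)}+6dL \tag{7.3}
$$

for all $I$ and all grid intervals $J$. Let $\Omega_n$ be the event that (7.3) holds and $\max_t|Y_t-\tilde Y_t|\le1/N$.

*Inclusions.* Given $J\in\mathcal J_M$, move each finite endpoint outward to a grid point, by a distance in $(1/N,2/N]$. Call the resulting grid interval $J^+$. Moving inward in the same way gives $J^-$, which may be empty. On $\Omega_n$,

$$
\tilde Z(I,J^-)\le Z(I,J)\le\tilde Z(I,J^+).
$$

The set $J^+\setminus J^-$ has measure at most $8/N$, and the $Y_t$ have uniformly bounded densities. Hence $\lambda(I,J^\pm)=\lambda(I,J)+O(1)$. Applying (7.3) to $J^\pm$ and using $dL=O(L^2)$ proves (3.1). $\square$

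### 7.2. Asymptotic expansions

From now on take $M=\sup|\mu|+\sup s+1$ and work on $\Omega_n$. Define

$$
\hat P_h(x,J)=\frac{b-a}{Nh}\sum_tK_h(x_t-x)\mathbf 1_{Y_t\in J},
\qquad
\xi_h(x,J)=\hat P_h(x,J)-\mathbb E\hat P_h(x,J).
$$

For $c\in\{-1,0,1\}$, put $y_c=\mu(x)+cs(x)$ and

$$
\beta_c(x)=f_e'(c)\frac{(\mu'+cs')^2}{s^2}-\frac{f_e(c)}{s}\Big\{\mu''+cs''-\frac{2s'(\mu'+cs')}{s}\Big\},
$$

with $\mu$, $s$ and their derivatives evaluated at $x$. Comparison with the definitions in Section 4 shows that

$$
\beta_0=-f_e(0)\rho_\mu/s,\qquad\beta_1-\beta_{-1}=-\kappa_+\rho_s/s. \tag{7.4}
$$

**Lemma 7.1.** *Let $x\in\mathcal S_\epsilon$, $Ah<\epsilon$ and $\eta=\eta(h)\le1$.*

*(i) For $J\in\mathcal J_M$, we have $|\xi_h(x,J)|\le C\{\eta\min(1,|J|)^{1/2}+\eta^2\}$. In particular, $\xi_h(x,J)=O(\eta)$.*

*(ii) Let $h^2+\eta\le\delta\le1$, $|u|\le\delta$ and $c\in\{-1,0,1\}$. Then $\hat P_h(x,\mathbb R)=1+O(\delta^2)$, and*

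$$
\hat P_h\big(x,(-\infty,y_c+u]\big)=F_e(c)+\psi_K\beta_c(x)h^2+\xi_h\big(x,(-\infty,y_c]\big)+\frac{f_e(c)}{s(x)}u+O(\delta^2+\eta\delta^{1/2}). \tag{7.5}
$$

*The same holds with open half-lines on both sides.*

*Proof.* Condition 4.1 gives $x_{(k)}=a+k(b-a)/N+O(1/N)$. Since $Nh\ge1$, the window $[x-Ah,x+Ah]$ contains $O(Nh)$ design points.

(i) Let $I_w=[x-Ah,x+wh]$. Since $K(A)=0$,

$$
K_h(x_t-x)=-\int_{-A}^AK'(w)\mathbf 1_{x_t\in I_w}\,dw.
$$

Therefore

$$
\xi_h(x,J)=-\frac{b-a}{Nh}\int_{-A}^AK'(w)\{Z(I_w,J)-\lambda(I_w,J)\}\,dw.
$$

Here $\lambda(I_w,J)\le CNh\min(1,|J|)$, so (3.1) gives the claim.

(ii) Let $p$ be a function on $[a,b]$ with $|p|+|p'|\le C$. Then $g(v)=K_h(v-x)p(v)$ has Lipschitz constant $O(1/h)$ and vanishes outside the window. Cut $[a,b]$ into $N$ equal cells. The value $g(x_{(k)})$ differs from the average of $g$ over the $k$th cell by $O\{1/(Nh)\}$. Both are zero for all but $O(Nh)$ values of $k$. Summing over $k$ gives

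$$
\frac{b-a}{Nh}\sum_tK_h(x_t-x)p(x_t)=\int K(w)p(x+hw)\,dw+O\Big(\frac1{Nh}\Big), \tag{7.6}
$$

and $1/(Nh)\le\eta^2\le\delta^2$. The choice $p\equiv1$ proves the first assertion.

Next take $p(v)=H(v,y)$, where $H(v,y)=F_e(\{y-\mu(v)\}/s(v))$ and $y=y_c+u$. The partial derivatives of $H$ up to order four are bounded on $[a,b]\times[-M,M]$. Expand first in $v$, using the symmetry of $K$, and then in $y$:

$$
\begin{aligned}
\mathbb E\hat P_h\big(x,(-\infty,y]\big)&=H(x,y)+\psi_Kh^2H_{vv}(x,y)+O(\delta^2)\\
&=F_e(c)+\frac{f_e(c)}{s(x)}u+\psi_Kh^2H_{vv}(x,y_c)+O(\delta^2).
\end{aligned}
$$

At $v=x$, the function $v\mapsto\{y_c-\mu(v)\}/s(v)$ equals $c$. Its first two derivatives there are

$$
-\frac{\mu'+cs'}{s}\qquad\text{and}\qquad-\frac{\mu''+cs''}{s}+\frac{2s'(\mu'+cs')}{s^2}.
$$

Hence $H_{vv}(x,y_c)=\beta_c(x)$.

Finally, $\xi_h(x,(-\infty,y])-\xi_h(x,(-\infty,y_c])=\pm\xi_h(x,J)$ for an interval $J$ of length $|u|$. By (i), this is $O(\eta\delta^{1/2}+\delta^2)$, which proves (7.5). The same argument applies to open half-lines, because the $Y_t$ have densities. $\square$

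**Lemma 7.2.** *Let $\hat\theta$ minimize $\sum_tw_t|V_t-\theta|$, where $w_t\ge0$. Put $\Lambda(\theta)=\sum_tw_t(\mathbf 1_{V_t\le\theta}-1/2)$. Suppose that $\gamma,R>0$, that $|u^*|+2R/\gamma\le\delta$, and that*

$$
|\Lambda(\theta_0+u)-\gamma(u-u^*)|\le R\qquad\text{for }|u|\le\delta.
$$

*Then $|\hat\theta-\theta_0-u^*|\le2R/\gamma$.*

*Proof.* The objective is convex, with right derivative $2\Lambda$. This derivative is negative at $\theta_0+u^*-2R/\gamma$ and positive at $\theta_0+u^*+2R/\gamma$. Every minimizer lies between these points. $\square$

### 7.3. Proof of Theorems 4.1–4.2

*Proof of Theorem 4.1.* Use Lemma 7.2 with $V_t=Y_t$, $w_t=(b-a)K_{b_n}(x_t-x)/(Nb_n)$, $\theta_0=\mu(x)$ and $\gamma=f_e(0)/s(x)$. Note that $\gamma$ is bounded away from zero. Let

$$
u^*=\psi_K\rho_\mu(x)b_n^2-\gamma^{-1}\xi_{b_n}\big(x,(-\infty,\mu(x)]\big).
$$

This is the sum of the two main terms in (4.1). By Lemma 7.1(i), we can fix $C_0\ge1$ so that $\delta=C_0\{b_n^2+\eta(b_n)\}$ satisfies $|u^*|\le\delta/2$. For large $N$, Lemma 7.1(ii) with $c=0$ and (7.4) give

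$$
|\Lambda(\mu(x)+u)-\gamma(u-u^*)|\le R:=C\{\delta^2+\eta(b_n)\delta^{1/2}\},\qquad|u|\le\delta.
$$

Since $R=O(\delta^{3/2})$ and $\delta\to0$, eventually $2R/\gamma\le\delta/2$ for all $x\in\mathcal S_\epsilon$. Lemma 7.2 yields

$$
|\hat\mu(x)-\mu(x)-u^*|\le2R/\gamma,\qquad\text{and hence}\qquad|\hat\mu(x)-\mu(x)|\le\delta.
$$

As $R=O\{r(b_n)\}$ and $\mathbb P(\Omega_n)\to1$, both parts follow. $\square$

*Proof of Theorem 4.2.* Apply the preceding proof with bandwidths $b_n$ and $\sqrt2\,b_n$. The bias terms cancel in $\Delta=\tilde\mu(x)-\mu(x)$, leaving

$$
\Delta=\frac{(b-a)s(x)}{f_e(0)}\,\frac{T_{b_n}(x)}{Nb_n}+O\{r(b_n)\}=O\{b_n^4+\eta(b_n)\}. \tag{7.7}
$$

Now use Lemma 7.2 with $V_t=|Y_t-\tilde\mu(x)|$, $w_t=(b-a)K_{h_n}(x_t-x)/(Nh_n)$, $\theta_0=s(x)$ and $\gamma=\kappa_+/s(x)$. Let

$$
u^*=\psi_K\rho_s(x)h_n^2-\gamma^{-1}\xi_{h_n}\big(x,[y_{-1},y_1]\big)-\kappa\Delta,
$$

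and note that $\xi_{h_n}(x,[y_{-1},y_1])=-(b-a)W_{h_n}(x)/(Nh_n)$. Fix $C_0\ge1$ so that

$$
\delta=C_0\{h_n^2+\eta(h_n)+b_n^4+\eta(b_n)\}
$$

satisfies $|u^*|\le\delta/2$ and $|\Delta|\le\delta$.

For large $N$ and $|u|\le\delta$, we have $s(x)+u>0$. The event $V_t\le s(x)+u$ is the event $Y_t\in[y_{-1}+\Delta-u,\ y_1+\Delta+u]$. Write this interval as a closed half-line minus an open one. Apply Lemma 7.1(ii) with $c=\pm1$ and with $2\delta$ in place of $\delta$. Together with (7.4), this gives

$$
\begin{aligned}
\Lambda(s(x)+u)&=-\gamma\psi_K\rho_s(x)h_n^2+\xi_{h_n}\big(x,[y_{-1},y_1]\big)+\frac{f_e(1)(\Delta+u)-f_e(-1)(\Delta-u)}{s(x)}+O(R)\\
&=\gamma(u-u^*)+O(R),
\end{aligned}
$$

where $R=\delta^2+\eta(h_n)\delta^{1/2}=o(\delta)$. By Lemma 7.2, $\hat s(x)-s(x)=u^*+O(R)$, which proves (i). Moreover,

$$
R=O\big\{r(h_n)+b_n^8+\eta(b_n)^2+b_n^2\eta(h_n)+\eta(h_n)\eta(b_n)^{1/2}\big\}=O\{r(b_n)+r(h_n)\}.
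$$

The last step uses $b_n^2\eta(h_n)\le b_n^4+\eta(h_n)^2$ and $\eta(h_n)\eta(b_n)^{1/2}\le\eta(h_n)^{3/2}+\eta(b_n)^{3/2}$. Substituting (7.7) into $u^*$ proves (ii). $\square$

### 7.4. Proof of Proposition 5.1

Conditions 2.1 and 4.1–4.3 hold, both bandwidths tend to zero, and $L^3/\{N\min(b_n,h_n)\}\to0$. These are the hypotheses in [18].

Fix $x=1/2$ and write $\eta=\eta(h_n)=N^{-2/5}L$. Here $\kappa=0$, $\rho_s=0$ and $\tilde r_n=O(N^{-37/80}L^{9/4})=o(\eta)$. Also $W_{h_n}(x)/(Nh_n)=O_p(\eta)$ by Lemma 7.1(i). The published representation would therefore imply $\hat s-1=O_p(\eta)$. Suppose that this is so.

Since $\hat s$ is a weighted median, the interval $J=[\Delta-\hat s,\Delta+\hat s]$ satisfies $\hat P_{h_n}(x,J)\ge\hat P_{h_n}(x,\mathbb R)/2$. For nonrandom $J$, the mean of $\hat P_{h_n}(x,J)$ is $\hat P_{h_n}(x,\mathbb R)\,\mathbb P(e_0\in J)$. Lemma 7.1(i) is uniform over $\mathcal J_M$, so

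$$
F_e(\Delta+\hat s)-F_e(\Delta-\hat s)\ge\tfrac12-O_p(\eta).
$$

Replacing $\hat s$ by $1$ changes the left side by $O_p(\eta)$. By the symmetry of $f_e$,

$$
F_e(\Delta+1)-F_e(\Delta-1)=\tfrac12+f_e'(1)\Delta^2+O(|\Delta|^3).
$$

Since $f_e'(1)<0$ and $\Delta=o_p(1)$, we obtain $\Delta^2=O_p(\eta)$. Thus $Nb_n\Delta^2=O_p(N^{-3/20}L)=o_p(1)$.

On the other hand, with $K^*(w)=2K(w)-2^{-1/2}K(w/\sqrt2)$,

$$
T_{b_n}(x)=\sum_tK^*\{(x_t-x)/b_n\}\big(\tfrac12-\mathbf 1_{e_t\le0}\big).
$$

The summands are independent, centered and bounded. By the Riemann-sum argument for (7.6), the variance of the sum is asymptotic to $\frac14Nb_n\int(K^*)^2$. The integral is positive because $\int K^*=1$. Since $(Nb_n)^{1/2}r(b_n)\to0$, (7.7) and the Lindeberg central limit theorem show that $(Nb_n)^{1/2}\Delta$ has a nondegenerate normal limit. This contradicts $Nb_n\Delta^2=o_p(1)$. $\square$
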